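# Giant clusters in a graph painted by competing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run $k$ independent random walks on $\mathbb Z_n^d$ from uniform starting points, and give each site the colour of the first walk to reach it. We prove that for every $d\ge4$ and every fixed $k$, however large, each colour has a unique giant cluster. This cluster contains the starting point of its walk, and its density converges to a positive constant. In infinite volume, the corresponding painting by random interlacements has no subcritical phase. Existence and uniqueness of the giant extend to regular graphs whose return probabilities approach equilibrium at rate $t^{-\alpha}$ for some $\alpha>2$. There the giant has expected density at least $e^{-Ck}$, and this exponential order is optimal for the class. There is no giant cluster for $d=2$. The case $d=3$ remains open.

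## 1. Introduction

Let $X_1,\dots,X_k$, $k\ge2$, be independent lazy random walks (holding probability $1/2$) with uniform starting points on a finite connected regular graph $G=(V,E)$. A site takes the colour of the first walk to visit it and keeps that colour. Ties are settled by an independent uniform ordering of the colours at each site. Write $\mathcal A_a$ for the sites that end up with colour $a$. A *cluster* of $\mathcal A_a$ is a connected component of the subgraph it induces. The *home cluster* $\mathcal H_a$ is the one containing $X_a(0)$; it is empty if $X_a(0)\notin\mathcal A_a$.

The model was introduced on the cycle by Gomes Jr., Lucena, da Silva and Hilhorst [9]. Miller [11] studied the variance of $|\mathcal A_a|$ for two walks on $\mathbb Z_n^d$, $d\ge3$, and on other vertex transitive graphs. He asked about the size and geometry of the monochromatic clusters, and suggested approaching them through random interlacements. Later work treats the variance of related counts [7], the number of interfaces on the cycle [6], and the number of sites painted by a given time in infinite volume [2]. We know of no earlier result on the connectivity of the painted sets for $d\ge2$.

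Each colour has density $1/k$. If sites were coloured independently, all clusters would have logarithmic size once $k$ is large. Our main result shows that this never happens for competing walks in four or more dimensions.

**Theorem 1.1.** *Let $G=\mathbb Z_n^d$ with $d\ge4$, and fix $k\ge2$. There is a constant $\theta_d(1/k)>0$ such that, for each colour $a$,*
$$n^{-d}|\mathcal H_a|\longrightarrow\theta_d(1/k)\quad\text{in probability as } n\to\infty .$$
*The largest of the other clusters of $\mathcal A_a$ has size $o(n^d)$ in probability.*

To identify the constant, recall the random interlacement process on $\mathbb Z^d$ [16], or on any transient graph [17]. It is a Poisson process of doubly infinite random walk trajectories carrying labels $u>0$. The labels of the trajectories meeting a finite set $K$ form a Poisson process of rate $\operatorname{Cap}(K)$, the capacity of $K$. After entering $K$, such a trajectory is a random walk.

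Colour each trajectory red with probability $p$ and blue otherwise, independently. Give each site the colour of the trajectory with the smallest label through it. Let $\mathcal R_p$ be the set of red sites, and let $\theta_d(p)$ be the probability that $0$ lies in an infinite cluster of $\mathcal R_p$.

**Theorem 1.2.** *Let $d\ge4$. For every $p\in(0,1]$, the set $\mathcal R_p$ almost surely has exactly one infinite cluster. If $d\ge5$, then $\theta_d(p)\ge e^{-C_d/p}$.*

The set $\mathcal R_p$ is a generalized divide and colour model in the sense of [15]. Its covariance is $p(1-p)$ times the probability that a walk from one site hits the other. The stationary voter model has the same covariance, but it has a subcritical phase for $d\ge5$ by Ráth and Valesin [14]. Percolation of interlacements at a fixed level has been studied under independent noise [13] and after intersection with a second copy [22]. Our argument differs in using many levels together.

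Both theorems come from a result for general graphs. Write $P$ for the transition matrix, $N=|V|$, and $B(x,R)$ for a ball.

**Assumption 1.3.** $(G_n)$ is a sequence of connected regular graphs with $N\to\infty$, and one of the following holds.

(I) There are $\alpha>2$ and $A<\infty$ such that, for all $n$, $x$ and $t\ge0$,
$$P^t(x,x)\le N^{-1}+A(t+1)^{-\alpha}.\tag{1.1}$$

(II) $G_n=\mathbb Z_n^4$.

**Theorem 1.4.** *Suppose that Assumption 1.3 holds. Fix $k\ge2$ and a colour $a$.*

*(a) The largest cluster of $\mathcal A_a$ other than $\mathcal H_a$ has size $o(N)$ in probability.*

*(b) $\lim_{R\to\infty}\limsup_{n}\max_x\mathbf P[B(x,R)\cap\mathcal H_a=\emptyset]=0$.*

*(c) In case (I) there are $c,C>0$, depending only on $\alpha$ and $A$, such that*
$$\limsup_{n}\mathbf P[\,|\mathcal H_a|<\delta N\,]\le\exp(-\delta^{-c})\qquad\text{for all }0<\delta\le e^{-Ck}.$$

**Corollary 1.5.** *The conclusions (a)–(c) hold for $\mathbb Z_n^d$ with $d\ge5$, for regular expanders, for the hypercube, and for the Cayley graph of $S_n$ generated by transpositions. They also hold for vertex transitive graphs of bounded degree with diameter at most $N^{1/q}$, for any fixed $q>4$.*

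Some condition on the dimension is needed, and the exponential order in (c) cannot be improved in general.

**Proposition 1.6.** *(a) On $\mathbb Z_n^2$, for every $k\ge2$, the largest monochromatic cluster has size $o(n^2)$ in probability.*

*(b) On $D$-regular expanders with girth tending to infinity, $\limsup_n\mathbf E|\mathcal H_a|/N\le Ce^{-ck}$, where $c,C>0$ depend only on $D$.*

Here is the heuristic for $d\ge5$. Near time $uN$, with $u$ small, the other walks have covered a fraction of order $ku$ of the torus. So $X_1$ paints unbroken stretches of about $1/(ku)$ sites, each with capacity comparable to its length. A set $K$ is met by about $u\operatorname{Cap}(K)$ of the stretches painted during $[uN,2uN]$. Their total capacity is of order $\operatorname{Cap}(K)/k$, *whatever the value of $u$*.

A single time scale therefore loses capacity when $k$ is large, but $Ck$ scales together multiply it by a large constant. Iterating, while moving the window of scales to earlier times, leads from a typical ball to the very first stretch painted by $X_1$. For $d=4$, the logarithmic corrections to the length and to the capacity of a stretch offset each other.

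The closest argument we know is the recursive capacity doubling of Ráth and Rokob [12] for Poisson clouds of independent walks in $d\ge5$. We take from it the idea of accumulating capacity over many length scales. Here the stretches are pieces of one walk, they are cut by a strongly correlated environment, and the critical dimension four is included. The order $e^{-Ck}$ parallels the infinite-order transitions of growing random graphs [3].

**Outline.** Section 2 derives Theorems 1.1 and 1.2 and Corollary 1.5 from Theorem 1.4. Section 3 sets up notation and elementary estimates. Section 4 controls the obstacles created by the other walks, and Section 5 proves Theorem 1.4. Section 6 proves Proposition 1.6, and Section 7 lists open problems.

## 2. Proof of Theorems 1.1 and 1.2 and Corollary 1.5

Fourier expansion on $\mathbb Z_n^d$ gives
$$P^t(0,0)-n^{-d}\le n^{-d}\sum_{v\in\mathbb Z^d\setminus\{0\}}e^{-ct|v|^2/n^2}\le Ct^{-d/2}.$$
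So (1.1) holds with $\alpha=d/2$, and Assumption 1.3 is satisfied for $d\ge4$.

The next lemma is a variant of results in [20] and [5]. Capacities are those of the lazy walk; this normalization does not affect $\mathcal R_p$.

**Lemma 2.1.** *Let $G_n$ be $\mathbb Z_n^d$ with $d\ge4$, or a sequence of $D$-regular expanders with girth tending to infinity. Seen from any vertex, $\mathcal A_1$ converges locally in law to $\mathcal R_{1/k}$ on $\mathbb Z^d$ or on the $D$-regular tree, respectively.*

*Proof.* Consider one stationary walk and a fixed finite set $K$, with hitting time $\tau_K$ and return time $\tau_K^+$. By time reversal,
$$\mathbf P[\tau_K<t]=\frac1N\sum_{s<t}\sum_{x\in K}\mathbf P_x[\tau_K^+>s].$$
By (3.1) below, the probability of visiting $K$ between times $R$ and $t$ is at most $|K|(t/N+CR^{1-\alpha})$. For $t=\lfloor N^{3/4}\rfloor$, the display therefore equals $(1+o(1))\operatorname{Cap}(K)t/N$.

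Split a time interval of length $O(N)$ into blocks of length $t$ separated by gaps of length $\lfloor N^{2/3}\rfloor$. The walk visits $K$ during a gap with probability $o(1)$. The mixing time is $O(N^{1/2})$, so the blocks are within $o(1)$ of independent in total variation. Hence
$$\mathbf P[\tau_x>u_xN\ \text{for all }x\in K]\to\exp\Big(-\int_0^\infty\operatorname{Cap}\{x\in K:u_x>u\}\,du\Big).$$
The limit is the joint law of the smallest interlacement labels at the sites of $K$. Now superpose $k$ independent copies. Ties between different copies have probability zero. ∎

**Lemma 2.2.** *On $\mathbb Z^d$, $d\ge3$, the set $\mathcal R_p$ is ergodic and has at most one infinite cluster almost surely.*

*Proof.* The colours in a finite set $K$ are determined, with probability close to one, by the trajectories of bounded label that meet $K$. The intensity of those that also meet $K+z$ tends to zero as $|z|\to\infty$. So $\mathcal R_p$ is mixing, and the number of infinite clusters is almost surely constant.

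We follow Burton and Keane [4], with a modification of trajectories in the spirit of [18]. For a box $B$, let $E_B$ be the event that the trajectory of smallest label meeting $B$ is red. At the time it enters $B$, insert a closed path that stays in $B$ and visits every site of $B$. The new configuration has a law absolutely continuous with respect to the original one. On $E_B$, this operation replaces $\mathcal R_p$ by $\mathcal R_p\cup B$.

As $B=[-R,R]^d$ grows, the smallest label tends to zero, so infinitely many different trajectories attain it. Hence $E_B$ occurs for infinitely many $R$ almost surely.

Suppose there are finitely many infinite clusters, and at least two. Then some deterministic $B$ meets all of them, with $E_B$ occurring, with positive probability. The modification leaves one infinite cluster, a contradiction.

Suppose there are infinitely many. In the same way we find a box $B$ which, with positive probability, is red and whose deletion splits its cluster into at least three infinite parts. Tile $\mathbb Z^d$ by translates of $B$ and contract those with this property. The counting argument of [4] bounds their number in a cube of side $L$ by $O(L^{d-1})$. Their expected number is of order $L^d$, again a contradiction. ∎

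*Proof of Theorems 1.1 and 1.2.* Lift $(\mathcal A_1,\mathcal H_1)$ periodically to $\mathbb Z^d$, and let $(\mathcal R,\mathcal H)$ be any subsequential limit in law. By Lemma 2.1, $\mathcal R$ has the law of $\mathcal R_{1/k}$.

The set $\mathcal H$ is a union of clusters of $\mathcal R$. None of these is finite, since $X_1(0)$ lies in a given finite set with probability $o(1)$. By Theorem 1.4(b), $\mathcal H$ is almost surely nonempty. Lemma 2.2 now shows that $\mathcal H$ is the unique infinite cluster of $\mathcal R$. In particular $\theta_d(1/k)>0$.

Let $f_R(x)$ indicate that $x$ is joined within $\mathcal A_1$ to distance $R$. Since the conclusion above holds for every subsequential limit,
$$\lim_{R\to\infty}\limsup_n\mathbf E\big|f_R(0)-\mathbf 1_{\{0\in\mathcal H_1\}}\big|=0 .$$
The average of $f_R$ over the torus is also the average of its averages over all translates of a cube of side $L$. Let $n\to\infty$ and then $L\to\infty$. By Lemma 2.1 and the ergodic theorem, this average converges in $L^1$ to the probability that $0$ is joined to distance $R$ in $\mathcal R_{1/k}$. Letting $R\to\infty$ gives $n^{-d}|\mathcal H_1|\to\theta_d(1/k)$. Theorem 1.4(a) completes the proof of Theorem 1.1.

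For $d\ge5$, Theorem 1.4(c) gives $\theta_d(1/k)\ge e^{-Ck}$. Theorem 1.2 follows from the monotonicity of $\mathcal R_p$ in $p$ and Lemma 2.2. ∎

*Proof of Corollary 1.5.* Tori were treated above. For expanders, $P^t(x,x)-1/N$ decays exponentially.

On the hypercube $\mathbb Z_2^n$ and on $S_n$, the spectral gap is at least $1/n$ (see [8] for $S_n$). A return after eight non-lazy steps uses each affected coordinate or symbol at least twice, so it has probability at most $Cn^{-4}$. This bounds every transition probability after eight or more such steps. Thus $P^t(x,x)\le Ce^{-ct}+Cn^{-4}$, and for $t>n$ we get $P^t(x,x)-1/N\le Cn^{-4}e^{-(t-n)/n}$. So (1.1) holds with $\alpha=3$.

For the last class we may take $q\le5$. Write $\beta(r)$ for the volume of a ball. We use two results on vertex transitive graphs of bounded degree.

- Tessera and Tointon [19]: there are $c,C>0$ such that $\beta(r)\le cr^5$ implies $\beta(r')\le C(r'/r)^4\beta(r)$ for all $r'\ge r$.
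- Lyons and Oveis Gharan [10]: if $\beta(r)\ge c'r^q$ for $1\le r\le\operatorname{diam}$, then $P^t(x,x)\le1/N+C't^{-q/2}$.

If $\beta(r)<c'r^q$ for some $r\le\operatorname{diam}$ and a small enough $c'$, the first result gives $N\le Cc'\operatorname{diam}^q<\operatorname{diam}^q$. This contradicts the hypothesis, so the second result applies. ∎

## 3. Preliminaries

### 3.1. Notation

Until the end of Section 5, Assumption 1.3 is in force, $k$ is fixed, $n$ is large, and we consider colour 1. In case (I) we may assume $\alpha\le3$ and $A\ge1$. In case (II) we put $\alpha=2$. Constants $c,C$ depend only on $\alpha$ and $A$, while $c_k$ may also depend on $k$. The letter $S$ denotes an auxiliary lazy walk, and $\pi$ the uniform measure.

The matrix $P^t-1/N$ is positive semidefinite, so (1.1) gives
$$|P^t(x,y)-N^{-1}|\le A(t+1)^{-\alpha}.\tag{3.1}$$
Set $T=\lceil(2AN)^{1/\alpha}\rceil$ and $g=\sum_{t<T}P^t$. Then
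$$\frac1{2N}\le P^t(x,y)\le\frac2N\quad(t\ge T),\qquad P^sg(x,y)\le C(s+1)^{1-\alpha}\quad(s\le3T).\tag{3.2}$$

A small constant $\eta$ will be fixed in Section 4, and a large constant $C_*$ in Section 5. Both depend only on $\alpha$ and $A$. Define
$$\ell_i=16^i,\qquad Q_i=\begin{cases}1&\text{in case (I)},\\ i&\text{in case (II)},\end{cases}\qquad t_i=\Big\lfloor\frac{\eta NQ_i}{k\ell_i}\Big\rfloor,\qquad \rho=\frac{\eta}{100k},\qquad m=\Big\lceil\frac{C_*}{\rho}\Big\rceil .$$
Here $\ell_i$ is the length of a stretch painted shortly before time $t_i$, and $m\le Ck$ is the number of scales used together.

Let $I$ be the largest index with $\ell_I\le T$. Put
$$J=I-m,\qquad W_j=\{j,\dots,j+m-1\},\qquad \chi_j=\frac{Q_j\ell_j^{\alpha-1}}{\ell_{j+m}} .$$
The sequence $\chi_j$ grows exponentially in case (I) and linearly in case (II). All scale indices are at least $j_0$, a large integer independent of $n$. In case (I), $j_0=Ck$ suffices.

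In both cases $NQ_I\ge cT^2\log N$. Hence $t_{I+1}\ge c_kT\log N$. Also $t_{i+1}\le t_i/4$ for $i\le I$. Finally set
$$T_0=T\lceil(\log N)^{1/4}\rceil,\qquad \mathcal B(t)=\bigcup_{a=2}^kX_a[0,t],\qquad\mathcal B_i=\mathcal B(t_i).$$
Every site of $X_1[0,t_i]\setminus\mathcal B_i$ has colour 1.

### 3.2. Elementary estimates

Let $\nu$ be $N/T$ times the law of a stationary path $w=(w(0),\dots,w(2T))$. For $K\subset V$ and a measure $\mu$ on $V$ with total mass $|\mu|$, define
$$\operatorname{cap}(K)=\nu[\tau_K<T],\qquad e_K(x)=\nu[\tau_K<T,\ w(\tau_K)=x],\qquad\mathcal E(\mu)=\sum_{x,y}\mu(x)g(x,y)\mu(y).$$
The function $\operatorname{cap}$ is monotone and subadditive, and singletons have capacity at most 1.

**Lemma 3.1.** *(i) If $\mu\ne0$ is supported in $K$, then $\operatorname{cap}(K)\ge|\mu|^2/(2\mathcal E(\mu))$.*

*(ii) $\operatorname{cap}(K)\ge|K|/(2T)$. If $|K|\ge\ell^\alpha$ for an integer $1\le\ell\le T$, then $\operatorname{cap}(K)\ge c\ell^{\alpha-1}$.*

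*(iii) $\mathbf P[X_1[0,T_0]\cap K=\emptyset]\le\exp(-cT_0\operatorname{cap}(K)/N)$.*

*Proof.* The variable $Z=\sum_{t<T}\mu(w(t))$ satisfies $\nu(Z)=|\mu|$ and $\nu(Z^2)\le2\mathcal E(\mu)$. So (i) follows from Cauchy–Schwarz.

For (ii), apply (i) to counting measure. Here $\sum_{y\in K}g(x,y)$ is at most $T$, and by (3.2) it is also at most $\ell+C|K|\ell^{1-\alpha}$.

For (iii), consider the time intervals $[2qT,(2q+1)T)$. Given the earlier ones, each contains a visit to $K$ with probability at least $T\operatorname{cap}(K)/(2N)$, by (3.2). ∎

The next lemma is a form of Kac's moment bound.

**Lemma 3.2.** *Let $1\le L\le T$, and let $f$ be a function on paths of $L$ steps. Suppose that $0\le f\le\Gamma$ and*
$$\max_x\mathbf E_x\sum_{q:\,qL<T}f(S[qL,(q+1)L])\le\Gamma .$$
*Let $Z=\sum_{a=2}^k\sum_{q=0}^{q_0}f(X_a[qL,(q+1)L])$, for any $q_0$. Then $\mathbf P[Z\ge z]\le e^{-z/(16\Gamma)}$ for $z\ge8\mathbf EZ$.*

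*Proof.* Split the terms of each walk into consecutive groups of $\lceil T/L\rceil$, and let $Y$ be the sum over one group. Ordering the terms of $Y^r$ and using the Markov property gives $\mathbf E_xY^r\le r!(2\Gamma)^{r-1}\mathbf E_xY$. Therefore $\mathbf E_xe^{Y/(4\Gamma)}\le1+\mathbf E_xY/(2\Gamma)$.

Given the earlier groups of the same parity, a group starts from a law bounded by $2\pi$. So the sum $Z'$ over the groups of either parity satisfies $\mathbf Ee^{Z'/(4\Gamma)}\le e^{\mathbf EZ'/\Gamma}$. Cauchy–Schwarz gives $\mathbf Ee^{Z/(8\Gamma)}\le e^{\mathbf EZ/(2\Gamma)}$, and Markov's inequality finishes the proof. ∎

We also need a standard lower tail bound (compare [21]).

**Lemma 3.3.** *Let $\omega$ be a Poisson process with finite intensity $\lambda$ on a finite set. Suppose that $0\le F(\omega+\delta_w)-F(\omega)\le\Delta(w)$ always, and put $v=\int\Delta^2d\lambda$. Then $\mathbf P[F\le\mathbf EF-r]\le e^{-r^2/(2v)}$ for $r>0$.*

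*Proof.* Reveal the points at independent uniform times in $[0,1]$. The Doob martingale of $F$ is the compensated sum of its jumps, and the jump caused by $w$ lies in $[0,\Delta(w)]$. Since $e^{-y}-1+y\le y^2/2$ for $y\ge0$, the exponential martingale gives $\mathbf Ee^{-s(F-\mathbf EF)}\le e^{s^2v/2}$ for $s\ge0$. Take $s=r/v$. ∎

**Lemma 3.4.** *One can construct independent Poisson processes $\omega_i$ of paths, $j_0\le i\le I$, with intensities $\rho Q_i\ell_i^{-1}\nu$, that are jointly independent of $(X_1[0,T_0],X_2,\dots,X_k)$. With probability $1-o(1)$, for every $i$, every path of $\omega_i$ is a segment of $X_1[0,t_i]$.*

*Proof.* The interval $(t_{i+1},t_i]$ contains at least $t_i/(5T)$ disjoint slots of length $3T$, all later than $T_0$. By (3.2), we can generate the first $T$ steps of each slot using a fair coin, so that on heads their endpoint is uniform and independent of the past. The last $2T$ steps of the slots with heads are then independent stationary paths. They are independent of the coins and of $X_1[0,T_0]$.

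Form $\omega_i$ from an independent Poisson number of these paths, with mean $\rho Q_iN/(\ell_iT)\le(t_i+1)/(100T)$. If there are too few, add independent stationary paths. This is needed with probability at most $2e^{-ct_i/T}$. These probabilities sum to $o(1)$, since $t_I/T\to\infty$ and $t_{i+1}\le t_i/4$. ∎

## 4. The obstacles

We now find a large set of sites from which stretches of all the relevant lengths are likely to avoid the other walks. The first step bounds the probability of hitting $\mathcal B(t)$ by a linear expression.

**Lemma 4.1.** *For $i\le I$ and $t\ge T$ there is a measure $\xi_{i,t}$, determined by $X_2,\dots,X_k$, such that $\mathbf E\xi_{i,t}(x)\le Ckt/(NQ_i)$ for all $x$. Conditionally on these walks,*
$$\mathbf P_x\big[S[s,s+\ell]\cap\mathcal B(t)\ne\emptyset\big]\le2\sum_{r=s}^{s+\ell+\ell_i}P^r\xi_{i,t}(x)\qquad\text{for all }x,s,\ell.\tag{4.1}$$

*Proof.* By the strong Markov property, (4.1) follows if $\sum_{r\le\ell_i}P^r\xi_{i,t}\ge1/2$ on $\mathcal B(t)$. In case (I), take the occupation measure of $X_2,\dots,X_k$ up to time $t$.

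In case (II), put $L_i=\ell_i^{1/4}$ and consider the segments $\sigma=X_a[qL_i,(q+1)L_i]$, for $a\ge2$ and $0\le q\le t/L_i$. Lift each to $\mathbb Z^4$, take its equilibrium measure there, and project back to the torus. Let $\xi_{i,t}$ be the sum of these measures.

The measure of $\sigma$ has mass $\operatorname{Cap}(\sigma)\le L_i+1$. The range of an $L$-step walk on $\mathbb Z^4$ has expected capacity at most $CL/\log L$ (see [1]), so
$$\mathbf E\operatorname{Cap}(\sigma)\le CL_i/i.\tag{4.2}$$
Translation invariance now gives the bound on $\mathbf E\xi_{i,t}(x)$.

In $\mathbb Z^4$, the equilibrium potential of $\sigma$ equals 1 on $\sigma$. Times beyond $\ell_i$ contribute at most $CL_i/\ell_i\le1/2$ to it. Projection to the torus only increases the remaining sum. ∎

Apply (4.1) with $i=I$, $s=0$ and $t=\ell=2T_0$. This gives
$$\mathbf P\big[X_1[0,2T_0]\cap\mathcal B(2T_0)\ne\emptyset\big]\le\frac{CkT_0^2}{NQ_I}\le\frac{Ck}{\sqrt{\log N}} .$$
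Let $\Omega$ be the event that this intersection is empty and that the event in Lemma 3.4 occurs. Then
$$\mathbf P[\Omega]\to1,\qquad X_1[0,2T_0]\subset\mathcal H_1\ \text{ on }\Omega.\tag{4.3}$$

Write $\xi_i=\xi_{i,t_i}$, so that $\mathbf E\xi_i(x)\le C\eta/\ell_i$. For $j<J$, call $x$ *$j$-regular* if
$$P^r\xi_i(x)\le10^{-4}/\ell_i\qquad\text{for all } j\le i\le j+m\ \text{ and }\ \ell_j/2\le r\le3\ell_{j+m}.$$
Define the functions and the doubly stochastic matrix
$$h_i(x)=\mathbf P_x\big[S[0,\ell_i]\cap\mathcal B_i\ne\emptyset\big],\qquad\bar h_j=\frac1m\sum_{i\in W_j}h_i,\qquad U_j=\frac1m\sum_{i\in W_j}\frac2{\ell_i}\sum_{\ell_i/2\le t<\ell_i}P^t .$$
Put $\Lambda_J=V$, and define by backward recursion
$$\Lambda_j=\{x:\ x\text{ is $j$-regular and }U_j(x,\Lambda_{j+1})\ge0.99\}.$$
For $j\le J$, let
$$\mathcal D_j=\{x\in\Lambda_j:\bar h_j(x)\le0.1\}.$$
These sets depend only on $X_2,\dots,X_k$. If $x$ is $j$-regular, then (4.1) gives $U_j\bar h_{j+1}(x)\le10^{-3}$. By Markov's inequality,
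$$U_j(x,\mathcal D_{j+1})\ge0.98\qquad\text{for }x\in\Lambda_j,\ j<J.\tag{4.4}$$

**Proposition 4.2.** *If $\eta$ is small enough, there is a sequence $\varepsilon_j\downarrow0$, independent of $n$, such that*
$$\max_x\mathbf P[x\notin\Lambda_j]\le\varepsilon_j,\qquad\sum_{s\ge j}e^{-\chi_s/576}\le\varepsilon_j .$$
*In case (I), $\varepsilon_j\le\exp(-\ell_j^{\,c})$ for $j\ge Ck$.*

*Proof.* The second inequality is ensured by taking $c\le1/576$ in the formulas for $\varepsilon_j$ below.

*Case (I).* Apply Lemma 3.2 with $L=1$ and $f(w)=P^r(x,w(0))$, so that $Z=P^r\xi_i(x)$. By (3.2) we may take $\Gamma=C\ell_j^{1-\alpha}$. For small $\eta$ we have $10^{-4}/\ell_i\ge8\mathbf EZ$. A union bound over $i$ and $r$ shows that $x$ fails to be $j$-regular with probability at most $\ell_{j+m}^2e^{-c\chi_j}$. Markov's inequality then gives
$$\max_x\mathbf P[x\notin\Lambda_j]\le\ell_{j+m}^2e^{-c\chi_j}+100\max_y\mathbf P[y\notin\Lambda_{j+1}].$$
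So we may take $\varepsilon_j=\sum_{s\ge j}100^{s-j}\ell_{s+m}^2e^{-c\chi_s}$. For $s\ge2m/(\alpha-2)$ we have $\chi_s\ge\ell_s^{(\alpha-2)/2}$, which gives the stated decay.

*Case (II).* Now $\chi_j$ is only linear in $j$, so the preceding recursion is too wasteful. We prove regularity on whole balls instead. Use Euclidean distance on the torus, fix a site $o$, and put $R_j=\ell_{j+m}^{1/2}$. Take $j_0$ so large that $j\ge m$ and $\chi_j\ge1$. For $j\le i\le j+m$ we then have $L_i\le\ell_j^{1/2}$.

Let $\mathcal N$ be a maximal $\ell_j^{1/2}$-separated set. For $z\in\mathcal N$, let $Y_i(z)$ be $\ell_j^{-2}$ times the total capacity of the segments in $\xi_i$ that start in $B(z,\ell_j^{1/2})$. Then $\mathbf EY_i(z)\le C\eta/\ell_i$.

Each term of $Y_i(z)$ is at most $2\ell_j^{-3/2}$. By (3.1) and (4.2), the expected sum in the hypothesis of Lemma 3.2 is at most
$$\ell_j^{-2}\,\frac{CL_i}{i}\sum_{q\ge0}\min\Big\{1,\frac{C\ell_j^2}{(qL_i+1)^2}\Big\}\le\frac{C}{j\ell_j}.$$
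So the lemma applies with $\Gamma=C/(j\ell_j)$. It gives, with $C_1$ independent of $\eta$,
$$\mathbf P\big[Y_i(z)\ge\lambda C_1\eta/\ell_i\big]\le e^{-c\eta\lambda\chi_j}\qquad(\lambda\ge1).$$
At most $Cs^416^{2m}$ points of $\mathcal N$ lie within distance $sR_j$ of $o$, for $s\ge1$. Hence, outside an event of probability $C_\eta(m+1)16^{2m}e^{-c\eta\chi_j}$,
$$Y_i(z)\le\frac{C_1\eta}{\ell_i}\Big(1+\frac{|z-o|}{R_j}\Big)\qquad\text{for all }z\in\mathcal N,\ j\le i\le j+m.\tag{4.5}$$

Each segment stays within $\ell_j^{1/2}$ of its starting point. Also $P^r(x,y)\le Cr^{-2}e^{-c|x-y|^2/r}$ for $1\le r\le3T$. So (4.5) implies, for $x\in B(o,R_j)$ and $\ell_j/2\le r\le3\ell_{j+m}$,
$$P^r\xi_i(x)\le\frac{C\eta}{\ell_i}\sum_{z\in\mathcal N}\frac{\ell_j^2}{r^2}\,e^{-c|x-z|^2/r}\Big(2+\frac{|x-z|}{R_j}\Big)\le\frac{C'\eta}{\ell_i}.$$
Here $C'$ depends on neither $\eta$ nor $m$. Fix $\eta\le10^{-4}/C'$. Then (4.5) makes every point of $B(o,R_j)$ $j$-regular.

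By Chebyshev's inequality, for $x\in B(o,R_s)$,
$$U_s\big(x,B(o,R_{s+1})^c\big)\le\frac{\ell_{s+m-1}}{(R_{s+1}-R_s)^2}=\frac1{144}.$$
Thus, if (4.5) holds at every scale $s\in[j,J)$, backward induction gives $B(o,R_s)\subset\Lambda_s$ for all these $s$. In particular $o\in\Lambda_j$. We may therefore take $\varepsilon_j=C(m+1)16^{2m}\sum_{s\ge j}e^{-c\chi_s}$, which tends to zero. ∎

## 5. The home cluster

### 5.1. Growth of capacity

Put $\kappa_j=\ell_j^{\alpha-1}/(4C_*)$, and take $j_0$ so large that $\kappa_{j_0}\ge1$.

**Proposition 5.1.** *The following holds if $C_*$ is large enough. Condition on $X_2,\dots,X_k$. Let $j_1<J$, and let $K\subset\mathcal D_{j_1}$ be a set with $\operatorname{cap}(K)\ge\kappa_{j_1}$. Then the conditional probability of $\Omega\cap\{K\cap\mathcal H_1=\emptyset\}$ is at most $\varepsilon_{j_1}+o(1)$, uniformly in $K$ and in the conditioning.*

*Proof.* Call a subpath of a path of $\omega_i$ *clean* if it avoids $\mathcal B_i$. On $\Omega$, clean paths lie in $\mathcal A_1$. We construct sets $K_j\subset\mathcal D_j$, for $j_1\le j\le J$, such that
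$$\kappa_j\le\operatorname{cap}(K_j)\le2\kappa_j,$$
$K_{j_1}\subset K$, and every point of $K_{j+1}$ is joined to $K_j$ by a clean path. Adding one point raises the capacity by at most 1. So any set of capacity at least $\kappa_j$ has a subset with capacity in the required range.

Suppose that $K_{j_1},\dots,K_j$ have been constructed, and that we have revealed exactly the paths of the processes $\omega_i$ that hit $K_{j_1}\cup\dots\cup K_{j-1}$ before time $T$. The unrevealed paths form independent Poisson processes, with the original intensities restricted to the remaining paths. The excluded paths have $\nu$-measure at most
$$\sum_{s<j}2\kappa_s\le2\kappa_j/15.\tag{5.1}$$

Now reveal the remaining paths that hit $K_j$ before time $T$. For such a path $w$ of $\omega_i$ with $i\in W_j$, put $\gamma(t)=w(\tau_{K_j}+t)$ for $0\le t\le\ell_i$, and define
$$\mu_w=\frac{\mathbf 1_{\{\gamma\text{ is clean}\}}}{Q_i}\sum_{\ell_i/2\le t<\ell_i}\mathbf 1_{\{\gamma(t)\in\mathcal D_{j+1}\}}\,\delta_{\gamma(t)} .$$
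Let $\mu=\sum_w\mu_w$ and $M=\rho m\kappa_j$. Since $C_*\le\rho m\le2C_*$, we have $\ell_j^{\alpha-1}/4\le M\le\ell_j^{\alpha-1}/2$. Expectations below are conditional on the previous steps. Under the unrestricted measure $\nu$, the path $\gamma$ is a random walk with initial measure $e_{K_j}$.

*Mass.* We have $|\mu_w|\le\ell_i/(2Q_i)$, and $\omega_i$ has intensity $\rho Q_i\ell_i^{-1}\nu$. Using (5.1), (4.4) and $K_j\subset\mathcal D_j$, we get
$$\mathbf E|\mu|\ge\frac{\rho m}2\Big(\sum_xe_{K_j}(x)\big[U_j(x,\mathcal D_{j+1})-\bar h_j(x)\big]-\frac{2\kappa_j}{15}\Big)\ge\frac M2\Big(0.88-\frac2{15}\Big)\ge\frac M3 .$$

*Energy.* For upper bounds we drop the restriction on paths and all the indicators. The mean measure satisfies $\mathbf E\mu\le\frac12\rho m\,e_{K_j}U_j$, and the right side has mass at most $M$. The matrix $U_jgU_j$ is an average of matrices $P^sg$ with $\ell_j\le s\le2T$. So (3.2) gives
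$$\mathcal E(\mathbf E\mu)\le CM^2\ell_j^{1-\alpha}\le CM.$$
For a single walk with any starting point, (3.2) bounds the expectation of $\mathcal E(\mu_w)$ by
$$\frac{C\ell_i}{Q_i^2}\sum_{r<\ell_i}(r+1)^{1-\alpha}\le\frac{C\ell_i}{Q_i}.$$
The second moment formula for Poisson processes now yields
$$\mathbf E\,\mathcal E(\mu)\le CM+\sum_{i\in W_j}\frac{\rho Q_i}{\ell_i}\cdot2\kappa_j\cdot\frac{C\ell_i}{Q_i}\le C_2M,$$
where $C_2$ does not depend on $C_*$ or $k$.

*Concentration.* Put $\beta=1/(3C_2)$ and
$$F=\max_{0\le\mu'\le\mu}\big(2|\mu'|-\beta\,\mathcal E(\mu')\big).$$
The choice $\mu'=\mu$ shows that $\mathbf EF\ge M/3$. Adding a path $w$ to $\omega_i$ cannot decrease $F$. It increases $F$ by at most $2|\mu_w|\le\ell_i/Q_i$, as one sees by replacing the new maximizer $\mu'$ by $\mu'\wedge\mu$. Lemma 3.3 therefore applies with
$$v\le\sum_{i\in W_j}\frac{\rho Q_i}{\ell_i}\cdot2\kappa_j\cdot\frac{\ell_i^2}{Q_i^2}\le\frac{2M\ell_{j+m}}{Q_j}.$$
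It gives $\mathbf P[F\le M/6]\le e^{-\chi_j/576}$.

Lemma 3.1(i) and the inequality $x^2/y\ge2\beta x-\beta^2y$ imply $\operatorname{cap}(\operatorname{supp}\mu)\ge\beta F/2$. So, if $F>M/6$ and $C_*\ge12\cdot16^2/\beta$,
$$\operatorname{cap}(\operatorname{supp}\mu)\ge\beta C_*\kappa_j/12\ge16^2\kappa_j\ge\kappa_{j+1}.$$
We then choose $K_{j+1}\subset\operatorname{supp}\mu$. By Proposition 4.2, the construction reaches $K_J$ except with probability at most $\varepsilon_{j_1}$.

*The last step.* We have $\kappa_J\ge c_kT^{\alpha-1}\ge c_kN/T$. By Lemma 3.4, $K_J$ is independent of $X_1[0,T_0]$. By Lemma 3.1(iii), these two sets meet except with probability $\exp(-c_kT_0/T)=o(1)$. If they meet and $\Omega$ occurs, then by (4.3) a chain of clean paths joins a point of $K$ to $\mathcal H_1$ within $\mathcal A_1$. ∎

### 5.2. Proof of Theorem 1.4

*Part (a).* Let $\mathcal A'$ be the set that would receive colour 1 if the visits of $X_1$ before time $2T_0$ were ignored, with the same tie-breaking. Then
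$$\mathcal A'\subset\mathcal A_1\subset\mathcal A'\cup X_1[0,2T_0].$$
By (4.3), on $\Omega$ every cluster of $\mathcal A_1$ other than $\mathcal H_1$ is a cluster of $\mathcal A'$ that misses $X_1[0,T_0]$.

By (3.2), the joint law of $X_1[0,T_0]$ and $\mathcal A'$ is at most twice the product of the marginals. There are at most $1/\delta$ clusters of $\mathcal A'$ of size at least $\delta N$. By Lemma 3.1(ii) and (iii), one of them is missed with probability at most $(2/\delta)\exp(-c\delta T_0/T)$, which tends to zero.

*Part (b).* Fix $j>j_0$, and suppose that $x\in\Lambda_{j-1}$. The restriction of $U_{j-1}(x,\cdot)$ to $\mathcal D_j$ has mass at least $0.98$ by (4.4), and energy at most $C\ell_j^{1-\alpha}$ by (3.2). Its support $K$ lies within graph distance $\ell_{j+m}$ of $x$. By Lemma 3.1(i), $\operatorname{cap}(K)\ge c\ell_j^{\alpha-1}$, with $c$ independent of $C_*$. This is at least $\kappa_j$ if $C_*$ is large. Propositions 4.2 and 5.1 give
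$$\mathbf P[B(x,\ell_{j+m})\cap\mathcal H_1=\emptyset]\le\varepsilon_{j-1}+\varepsilon_j+o(1),$$
uniformly in $x$. Now let $j\to\infty$.

*Part (c).* Fix $j>j_0$. With probability at least $1-4\varepsilon_{j-1}$ we have $|\Lambda_{j-1}|\ge3N/4$. Since $U_{j-1}$ is doubly stochastic, (4.4) then gives $|\mathcal D_j|\ge0.7N$.

On this event, choose at least $N/(4\ell_j^\alpha)$ disjoint subsets of $\mathcal D_j$ of size $\lceil\ell_j^\alpha\rceil$. By Lemma 3.1(ii), each has capacity at least $\kappa_j$ if $C_*$ is large. By Proposition 5.1 and Markov's inequality, at least half of them meet $\mathcal H_1$, outside an event of probability $2\varepsilon_j+o(1)$. Hence
$$\limsup_n\mathbf P\big[|\mathcal H_1|<N/(8\ell_j^\alpha)\big]\le6\varepsilon_{j-1}.$$
Given $\delta\le e^{-Ck}$, take the largest $j$ with $8\ell_j^\alpha\le1/\delta$. If $C$ is large, the last assertion of Proposition 4.2 applies to $j-1$ and gives the result. ∎

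## 6. Proof of Proposition 1.6

*Part (a).* Fix $x\in\mathbb Z_n^2$ and a small $\epsilon_1>0$. We will choose $\epsilon_{s+1}<\epsilon_s/4$ inductively. Put $r_s=\epsilon_sn$, and let $\sigma_s$ be the first time some walk is in the Euclidean ball $B(x,r_s)$. Assume that no walk starts in $B(x,r_1)$; this fails with probability at most $Ck\epsilon_1^2$.

Choose $\lambda$ so that, $\lambda n^2$ steps after $\sigma_s$, the joint conditional law of the walks is within $1/(8k)$ of uniform. Planar Brownian motion does not hit points. So we can choose $\epsilon_{s+1}$ such that, for large $n$, some walk enters $B(x,r_{s+1})$ during these steps with conditional probability at most $1/(8k)$. By symmetry, $X_2(\sigma_{s+1})\in B(x,r_{s+1})$ with conditional probability at least $1/(2k)$.

Given this, the invariance principle shows that the following has probability at least $c_k$. During the next $r_{s+1}^2$ steps, $X_2$ draws a circuit around $x$ inside $B(x,r_{s+1}/2)$ without entering $B(x,r_{s+1}/4)$, and the other walks stay outside $B(x,r_{s+1}/2)$. Such a circuit has colour 2. Whether this trial succeeds is decided by time $\sigma_{s+2}$.

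Repeat the trial for arbitrarily many odd values of $s$. We find that the cluster of $x$ in $\mathcal A_1$ leaves $B(x,r_1)$ with probability at most $Ck\epsilon_1^2+o(1)$. So the expected fraction of sites in clusters of $\mathcal A_1$ of size more than $C\epsilon_1^2n^2$ obeys the same bound. Let $\epsilon_1\to0$.

*Part (b).* If $x\in\mathcal H_1$, then either $X_1(0)\in B(x,R)$ or $x$ is joined in $\mathcal A_1$ to distance $R$. By Lemma 2.1, it suffices to show that, on the $D$-regular tree and for small $p$, the root lies in an infinite cluster of $\mathcal R_p$ with probability at most $Ce^{-c/p}$.

Put $q=1/(D-1)$, and fix a geodesic $(x_s)_{s\in\mathbb Z}$ with $x_0$ the root. Each trajectory that meets it does so in an interval. Per unit label, the intensity of trajectories visiting both $x_0$ and $x_r$ is
$$v(r)=2\operatorname{Cap}\{x_0\}-\operatorname{Cap}\{x_0,x_r\}=2\operatorname{Cap}\{x_0\}\,\frac{q^r}{1+q^r}.$$
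So the intervals that begin at $x_s$ and contain $x_{s+r}$ have intensity $f(r)=v(r)-v(r+1)$, which is comparable to $q^r$. Put $\phi(r)=q^r/f(r)$.

Reveal the intervals from left to right, with their labels and colours, and let $\mathcal F_s$ be the information up to $x_s$. An interval that began at $x_{s-r}$ and contains $x_s$ has *age* $r$ there. It continues to $x_{s+1}$ with probability $f(r+1)/f(r)$, independently of everything else.

Choose $u_0\ge1$ with $e^{-f(0)u_0}\le q/4$, and assume $p\le q/4$. For $\delta,\epsilon\in(0,1)$ to be chosen, let $E_s$ be the event that $x_0,\dots,x_s$ are red and carry no label below $\delta$. Define
$$\Phi_s=\epsilon+\sum_w\frac{\phi(\text{age of }w\text{ at }x_s)}{u(w)},$$
summed over the red intervals $w\ni x_s$ with label $u(w)\in[\delta,u_0]$. By the definition of $\phi$,
$$\mathbf E[\Phi_{s+1}-\epsilon\mid\mathcal F_s]=q(\Phi_s-\epsilon)+p\log(u_0/\delta).$$

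On $E_s$, let $w_*$ be the interval with the smallest label $u_*$ at $x_s$. There are two cases.

- Suppose $u_*\le u_0$. With probability at least $cu_*$, the smallest label among the intervals beginning at $x_{s+1}$ is blue and below $u_*$. Then $E_{s+1}$ fails. This event is independent of whether $w_*$ continues. So multiplying by $\mathbf 1_{E_{s+1}}$ lowers the expected contribution of $w_*$ by at least a constant $c_1\in(0,1)$ depending only on $D$. We take $\epsilon=c_1/2$.
- Suppose $u_*>u_0$. Then $\Phi_s=\epsilon$, and $E_{s+1}$ has conditional probability at most $p+e^{-f(0)u_0}\le q/2$.

In both cases, on $E_s$,
$$\mathbf E[\Phi_{s+1}\mathbf 1_{E_{s+1}}\mid\mathcal F_s]\le q\Phi_s-q\epsilon/2+p\log(u_0/\delta).$$
Choose $\delta=u_0e^{-q\epsilon/(4p)}$. Multiply by $q^{-s-1}\mathbf 1_{E_s}$, take expectations and sum over $s$. This gives
$$\frac\epsilon4\sum_{s\ge0}q^{-s}\,\mathbf P[E_s]\le\mathbf E\Phi_0\le C .$$

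There are at most $2q^{-s}$ vertices at distance $s$ from the root. Hence only finitely many are joined to the root by a red path carrying no label below $\delta$. If the root's cluster is infinite, then either the root carries a label below $\delta$, or along some geodesic $E_s$ occurs and an interval with label below $\delta$ begins at $x_{s+1}$. This has probability at most
$$C\delta\Big(1+\sum_sq^{-s}\mathbf P[E_s]\Big)\le C'e^{-c/p}.\qquad∎$$

## 7. Further questions

(1) Dimension three is not settled here. The analogue of $\chi_j$ stays bounded there, so the growth argument does not apply. We expect that both colours have giant clusters when $k=2$, and that no colour has one when $k$ is large. We have proved neither statement.

(2) Is $\theta_d(p)\le e^{-c/p}$ for $d\ge5$, as on the tree? Does $p\log\theta_d(p)$ converge as $p\to0$? For $d=4$ our argument gives a much weaker lower bound, and the true order is unknown.

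(3) Under Assumption 1.3(I), is $|\mathcal H_a|/N$ always concentrated? Our proof of this for tori uses the uniqueness of the infinite cluster in the local limit, which relies on amenability.

(4) How large is the second largest cluster of a given colour? How does the largest cluster behave when $k$ is of order $\log N$?
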